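\documentclass[11pt]{amsart}

\usepackage{a4wide}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[T1]{fontenc}
\usepackage[colorlinks,citecolor=blue]{hyperref}

\newcommand\Def[1]{\textbf{#1}}
\newcommand\R{\mathbb{R}}
\newcommand\Z{\mathbb{Z}}
\newcommand\defeq{\coloneqq}
\renewcommand\emptyset{\varnothing}
\newcommand\inner[1]{\langle #1 \rangle}
\newcommand\aInt{\hat{\alpha}}
\newcommand\aExt{\check{\alpha}}
\newcommand\Tcone[2]{\mathrm{T}_{#1}{#2}}
\newcommand\Ncone[2]{\mathrm{N}_{#1}{#2}}
\newcommand\Ocone[2]{\mathrm{O}_{#1}{#2}}
\newcommand\Lflats{\mathcal{L}}
\newcommand\poset{\mathcal{P}}
\newcommand\Lbot{\mathbf{0}}
\newcommand\Ltop{\mathbf{1}}
\DeclareMathOperator{\lin}{lin}
\DeclareMathOperator{\cone}{cone}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\spn}{span}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
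\newtheorem{prop}[thm]{Proposition}

\title{Angle vectors, elongated bipyramids, and flat zonotopes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
    Backman, Manecke, and Sanyal showed that, for every notion of angle given
    by a simple valuation on cones, the interior and the exterior angle
    vectors of polytopes each satisfy exactly one linear relation. We give a
    short proof by induction on the dimension. It compares a bipyramid with
    its elongation and needs neither zonotopes nor posets.

    We also give a short proof of their extension to flag-angles, including
    the statement that zonotopes span. The main observation is that a
    relation valid for all $d$-dimensional zonotopes extrapolates to
    zonotopes of dimension $d-1$.
\end{abstract}
\maketitle

\section{Introduction}\label{sec:intro}

The angles of a convex $n$-gon add up to $(n-2)\pi$. Gram's relation extends
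this fact to all dimensions: the alternating sum of the solid angles at the
faces of a polytope vanishes. H\"ohn~\cite{hohn} proved that the angle sums
of $d$-polytopes obey no other linear relation. Backman, Manecke, and
Sanyal~\cite{BMS} discovered that both statements rest on nothing but the
additivity of angles, and they extended them to flags of faces. The purpose
of this paper is to give simpler proofs of their results.

Let $d \ge 1$ and let $R$ be a unital ring, for example $R = \R$. A
\Def{cone angle} is an $R$-valued function $\alpha$ on the convex polyhedral
cones in $\R^d$ that vanishes on cones of dimension less than $d$, has
$\alpha(\R^d) = 1$, and satisfies
\[
    \alpha(C \cup C') + \alpha(C \cap C') \ = \ \alpha(C) + \alpha(C')
\]
whenever $C \cup C'$ is convex. No invariance, positivity, or continuity is
assumed.

Let $P \subset \R^d$ be a polytope of any dimension. Faces are nonempty
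throughout, and $\lin F$ is the linear subspace parallel to a face $F$. The
\Def{normal cone} $\Ncone{F}{P}$ consists of all $c \in \R^d$ such that every
point of $F$ maximizes $\inner{c,\cdot}$ over $P$. The \Def{tangent cone} and
the \Def{outer cone} are
\[
    \Tcone{F}{P} \ \defeq \ \cone(P - F) + (\lin P)^\perp
    \qquad \text{and} \qquad
    \Ocone{F}{P} \ \defeq \ \Ncone{F}{P} + \lin F \, .
\]
They give the \Def{interior angle} $\aInt(F,P) \defeq \alpha(\Tcone{F}{P})$
and the \Def{exterior angle} $\aExt(F,P) \defeq \alpha(\Ocone{F}{P})$. Both
are invariant under translation and equal $1$ for $F = P$. We write
$\aInt_i(P)$ and $\aExt_i(P)$ for their sums over all \emph{proper} faces of
dimension $i$. In particular, these sums are zero unless $0 \le i < \dim P$.

\begin{thm}[{\cite[Thm.~1.1]{BMS}}]\label{thm:gram}
    For every cone angle $\alpha$, all $d$-polytopes $P \subset \R^d$ satisfy
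    \begin{equation}\label{eqn:gram}
        \sum_{i=0}^{d-1} (-1)^i \aInt_i(P) \ = \ (-1)^{d+1}
        \qquad \text{and} \qquad
        \aExt_0(P) \ = \ 1 \, .
    \end{equation}
    Every relation $\sum_{i=0}^{d-1} c_i \aInt_i(P) = c$ or
    $\sum_{i=0}^{d-1} c_i \aExt_i(P) = c$ with $c, c_i \in R$ that holds for
    all $d$-polytopes is a multiple of the corresponding relation
    in~\eqref{eqn:gram}.
\end{thm}

The substance of the theorem is uniqueness. For the standard angle, questions
of this kind can be settled with prisms and limits of pyramids, as in the
work of Camenga~\cite{Camenga}, but a general cone angle does not respect
limits. The only earlier proof of Theorem~\ref{thm:gram} that we know is the
one in~\cite{BMS}. It expresses the angle sums of zonotopes as Whitney
numbers by means of a theorem of Greene and Zaslavsky~\cite{GZ}. It then
shows that the Whitney numbers of generic zonotopes are independent, using a
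recurrence of Novik, Postnikov, and Sturmfels~\cite{NPS} and two binomial
determinants.

Our proof, in Section~\ref{sec:bipyramids}, computes only a \emph{difference}
of two angle vectors. Cut a bipyramid over a $(d-1)$-polytope $Q$ along $Q$
and insert a prism between the halves. The angle sums then change by angle
sums of $Q$, so a relation in dimension $d$ yields one in dimension $d-1$.
The pattern is that of the classical uniqueness proof for Euler's relation,
which compares a pyramid with a bipyramid~\cite[Ch.~8]{gruenbaum}.

The second part of the paper concerns flags. For
$S = \{s_1 < \dots < s_k\} \subseteq \{0,\dots,d-1\}$, the \Def{interior
flag-angle} of a $d$-polytope $P$ is
\[
    \aInt_S(P) \ \defeq \ \sum_{F_1 \subset \cdots \subset F_k}
    \aInt(F_1,F_2) \, \aInt(F_2,F_3) \cdots \aInt(F_k,P) \, ,
\]
where $F_i$ runs through the faces of dimension $s_i$, and
$\aInt_\emptyset(P) \defeq 1$. Replacing $\aInt$ by $\aExt$ gives the
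\Def{exterior flag-angle} $\aExt_S(P)$. We write $[n] = \{1,\dots,n\}$.

\begin{thm}[{\cite[Thm.~1.4]{BMS}}]\label{thm:flag}
    Let $\alpha$ be a cone angle, $S \subseteq [d-1]$, and
    $t = \min(S \cup \{d\})$. All $d$-polytopes $P \subset \R^d$ satisfy
    \begin{equation}\label{eqn:flag}
        \sum_{i=0}^{t-1} (-1)^i \aInt_{S \cup \{i\}}(P)
        \ = \ (-1)^{t+1} \aInt_S(P)
        \qquad \text{and} \qquad
        \aExt_{S \cup \{0\}}(P) \ = \ \aExt_S(P) \, .
    \end{equation}
    Every linear relation among the interior, or among the exterior,
    flag-angles that holds for all $d$-zonotopes is a linear combination of
    these. In particular, if $R$ is a field, then the flag-angle vectors of
    either kind have an affine hull of dimension $2^{d-1}-1$, and zonotopes
    suffice to span it.
\end{thm}

Here we follow~\cite{BMS} in passing to the lattice of flats of a zonotope,
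but we replace both steps of the argument. The first step is to read off the
flag-angles from this lattice. In~\cite{BMS} this is done with pushforwards
of incidence algebras and McMullen's inverse angles~\cite{McM}. In
Section~\ref{sec:zono} we observe that Gram's relation for the projections of
a zonotope is already the defining recursion of the M\"obius function. The
second step is the linear independence of the chain counts of these lattices,
which~\cite{BMS} obtains from a calculation with derivations on the
$ab$-index. In Section~\ref{sec:flag} we add $n$ generic segments to a
$(d-1)$-zonotope instead. The chain counts are polynomials in $n$. Evaluating
at $n=0$ removes one half of the coefficients of a relation, and evaluating
at $n=1$ removes the other half.

No result of~\cite{BMS} is used. Apart from basic facts about faces of
polytopes, we rely on the additivity of the Euler characteristic and, for
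Theorem~\ref{thm:flag} only, on two textbook formulas for M\"obius functions.

\section{Cone angles and Gram's relation}\label{sec:CA}

This section verifies~\eqref{eqn:gram}. The arguments are known, and we
include them to keep the paper self-contained. The first is an easy case of
the extension theorems for valuations; see~\cite{groemer}. We write $[C]$ for
the indicator function of $C$.

\begin{lem}\label{lem:generic}
    Let $C_1,\dots,C_r \subseteq \R^d$ be convex polyhedral cones and
    $m_1,\dots,m_r \in \Z$. If $\sum_i m_i [C_i]$ vanishes outside finitely
    many linear hyperplanes, then $\sum_i m_i \alpha(C_i) = 0$.
\end{lem}
\begin{proof}
    Enlarge the given hyperplanes to a finite arrangement such that each
    $C_i$ is an intersection of closed halfspaces of the arrangement. The two
    halfspaces of a hyperplane satisfy
    $\alpha(C) = \alpha(C \cap H^+) + \alpha(C \cap H^-)$ for every cone $C$.
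    Hence $\alpha(C_i)$ is the sum of $\alpha(D)$ over the closed regions
    $D \subseteq C_i$. The resulting coefficient of $\alpha(D)$ in
    $\sum_i m_i \alpha(C_i)$ is the value of $\sum_i m_i [C_i]$ on the
    interior of $D$, which is zero.
\end{proof}

For a nonzero subspace $V \subseteq \R^d$, the function
$\alpha_V(C) \defeq \alpha(C + V^\perp)$ is a cone angle on $V$. A polytope
in $V$ has the same angles with respect to $\alpha_V$ as with respect to
$\alpha$.

\begin{prop}\label{prop:gram}
    Let $P \subset \R^d$ be a polytope of positive dimension. Then
    \[
        \sum_{F} (-1)^{\dim F} \aInt(F,P) \ = \ 0
        \qquad \text{and} \qquad
        \sum_{v} \aExt(v,P) \ = \ 1 \, ,
    \]
    where $F$ ranges over all faces, including $P$, and $v$ over all
    vertices.
\end{prop}
\begin{proof}
    Passing to $\alpha_{\lin P}$, we may assume $\dim P = d$. A vector that
    is orthogonal to no edge lies in exactly one of the cones
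    $\Ocone{v}{P} = \Ncone{v}{P}$. By Lemma~\ref{lem:generic}, this gives the
    second equation.

    For the first we use the projection argument of Perles and
    Shephard~\cite{PS67}. Let $u$ be parallel to no facet. The relative
    interiors of the proper faces $F$ with $u \in \Tcone{F}{P}$ partition the
    set of points at which a line of direction $u$ enters the interior of
    $P$. Projection along $u$ maps this set bijectively onto the interior of
    a $(d-1)$-polytope. The Euler characteristic is additive and has the
    value $(-1)^k$ on the relative interior of a
    $k$-polytope~\cite[Ch.~5]{KlainRota}. So these faces satisfy
    $\sum_F (-1)^{\dim F} = (-1)^{d-1}$. Including $F = P$, we see that
    $\sum_F (-1)^{\dim F} [\Tcone{F}{P}]$ vanishes at $u$, and
    Lemma~\ref{lem:generic} applies.
\end{proof}

\section{Bipyramids and angle vectors}\label{sec:bipyramids}

Let $d \ge 2$, let $e$ be the last unit vector of $\R^d$, and let
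$Q \subset e^\perp$ be a $(d-1)$-polytope, translated so that the origin is
in its relative interior. The \Def{bipyramid} and the \Def{elongated
bipyramid} over $Q$ are
\[
    B \ \defeq \ \conv(Q \cup \{e,-e\})
    \qquad \text{and} \qquad
    B' \ \defeq \ B + [-e,e] \, .
\]
Thus $B'$ is the union of the prism $Q + [-e,e]$, the upper half of $B$
shifted by $e$, and the lower half of $B$ shifted by $-e$. The following
lemma is a relative of the formula for the standard angle sums of a prism;
cf.~\cite[Sect.~2]{Camenga}.

\begin{lem}\label{lem:elongate}
    For $i = 0,\dots,d-1$,
    \[
        \aInt_i(B') - \aInt_i(B) \ = \ \aInt_i(Q) + \aInt_{i-1}(Q)
        \qquad \text{and} \qquad
        \aExt_i(B') - \aExt_i(B) \ = \ \aExt_{i-1}(Q) \, .
    \]
\end{lem}
\begin{proof}
    A proper face of $B$ that contains an apex $\pm e$ reappears in $B'$,
    shifted by $\pm e$, with the same tangent and outer cones. These faces
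    cancel in the differences. The other proper faces of $B$ are the proper
    faces $F$ of $Q$. Each of them gives three faces $F + e$, $F - e$, and
    $F + [-e,e]$ of $B'$, and this accounts for all proper faces of $B'$.

    The face $F + [-e,e]$ has tangent cone $\Tcone{F}{Q}$ and outer cone
    $\Ocone{F}{Q}$; recall that by definition both contain the line $\R e$.
    This produces the terms of index $i-1$.

    For the two copies of $F$, put
    $H^\pm = \{x : \pm\inner{e,x} \ge 0\}$. At $F \pm e$, the polytope $B'$
    agrees with $B \pm e$ on one side and with the prism on the other.
    Moreover, a linear function is maximized over $B'$ on $F \pm e$ precisely
    when it is maximized over $B$ on $F$ and over $[-e,e]$ at $\pm e$. Since
    $\lin F \subseteq e^\perp$, we get
    \[
        \Tcone{F \pm e}{B'} \ = \
        (\Tcone{F}{B} \cap H^\pm) \cup (\Tcone{F}{Q} \cap H^\mp)
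        \qquad \text{and} \qquad
        \Ocone{F \pm e}{B'} \ = \ \Ocone{F}{B} \cap H^\pm \, .
    \]
    Cutting all cones along $e^\perp$ now shows that
    \begin{align*}
        \aInt(F+e,B') + \aInt(F-e,B') \ &= \ \aInt(F,B) + \aInt(F,Q) \, ,\\
        \aExt(F+e,B') + \aExt(F-e,B') \ &= \ \aExt(F,B) \, .
    \end{align*}
    Summing over the proper $i$-faces $F$ of $Q$ gives the claim.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:gram}]
    The relations~\eqref{eqn:gram} hold by Proposition~\ref{prop:gram}. Their
    right-hand sides are $\pm 1$, so after subtracting a multiple of them we
    may assume that a given relation has $c = 0$. We show that then all
    $c_i$ vanish, by induction on $d$ and for all cone angles at once. For
    $d = 1$ this follows from $\aInt_0 = \aExt_0 = 1$.

    Let $d \ge 2$. Evaluate the relation at $B'$ and at $B$ and subtract. By
    Lemma~\ref{lem:elongate}, every $(d-1)$-polytope $Q \subset e^\perp$
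    satisfies
    \[
        \sum_{i=0}^{d-2} (c_i + c_{i+1}) \, \aInt_i(Q) \ = \ 0 \, ,
        \qquad \text{respectively} \qquad
        \sum_{i=0}^{d-2} c_{i+1} \, \aExt_i(Q) \ = \ 0 \, .
    \]
    The induction hypothesis for $\alpha_{e^\perp}$ gives $c_i = (-1)^i c_0$
    for all $i$ in the interior case, and $c_1 = \dots = c_{d-1} = 0$ in the
    exterior case. By~\eqref{eqn:gram}, the relation now reads $\pm c_0 = 0$.
\end{proof}

\section{Zonotopes and M\"obius functions}\label{sec:zono}

We turn to Theorem~\ref{thm:flag}. Up to translation, a \Def{zonotope} is a
polytope $Z = \sum_{z \in X} [-z,z]$ for a finite set $X \subset \R^d$. A
\Def{flat} is a subspace spanned by a subset of $X$. Ordered by inclusion and
ranked by dimension, the flats form the \Def{lattice of flats} $\Lflats(Z)$.
(Orthogonal complements identify it with the lattice used in~\cite{BMS}.) Its
\Def{M\"obius function} is determined, as for any finite poset, by
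\begin{equation}\label{eqn:mobius}
    \mu(M,M) \ = \ 1
    \qquad \text{and} \qquad
    \sum_{K \le L \le M} \mu(L,M) \ = \ 0 \quad \text{for } K < M \, .
\end{equation}

For a flat $L$, let $Z_L \defeq \sum_{z \in X \cap L} [-z,z]$. The face $F$
of $Z$ that maximizes $\inner{c,\cdot}$ is the sum of the maximizing faces of
the segments. So it is a translate of $Z_L$ for the flat
$L = \lin F = \spn(X \cap c^\perp)$. In particular, a flat $K$ lies in
$\lin F$ if and only if $c \in K^\perp$.

For flats $K \subseteq M$, let $\hat a(K,M)$ and $\check a(K,M)$ be the sums
of $\aInt(F,Z_M)$ and of $\aExt(F,Z_M)$ over the faces $F$ of $Z_M$ with
$\lin F = K$. These sums were found in~\cite[Sects.~3 and~4]{BMS}, extending
work of Klivans and Swartz~\cite{KS} on the standard angle. We deduce their
values directly from Proposition~\ref{prop:gram}.

\begin{lem}\label{lem:belt}
    For all flats $K \subseteq M$,
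    \[
        \hat a(K,M) \ = \ (-1)^{\dim M - \dim K} \mu(K,M)
        \qquad \text{and} \qquad
        \check a(K,M) \ = \ 1 \, .
    \]
\end{lem}
\begin{proof}
    Both sums are $1$ if $K = M$. Otherwise, let $\pi$ be the orthogonal
    projection onto $K^\perp$ and put $P = Z_M$ and $Q = \pi P$. The faces of
    $Q$ correspond bijectively, via $F \mapsto \pi F$, to the faces of $P$
    that maximize some $c \in K^\perp$. These are the faces with
    $K \subseteq \lin F$, and $\dim \pi F = \dim F - \dim K$. Since
    $(\lin Q)^\perp = K + M^\perp$ and
    $\Ncone{\pi F}{Q} = \Ncone{F}{P} + K$, the projection changes neither
    cone:
    \begin{align*}
        \Tcone{\pi F}{Q} \ &= \ \pi(\cone(P - F)) + K + M^\perp
            \ = \ \Tcone{F}{P} \, , \\
        \Ocone{\pi F}{Q} \ &= \ \Ncone{F}{P} + K + \pi(\lin F)
            \ = \ \Ocone{F}{P} \, .
    \end{align*}
    Proposition~\ref{prop:gram} for $Q$ therefore says that
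    \[
        \sum_{K \subseteq L \subseteq M} (-1)^{\dim L} \, \hat a(L,M) \ = \ 0
        \qquad \text{and} \qquad
        \check a(K,M) \ = \ 1 \, .
    \]
    So the numbers $(-1)^{\dim M - \dim L} \, \hat a(L,M)$ satisfy the
    recursion~\eqref{eqn:mobius}.
\end{proof}

\begin{cor}[{\cite[Thms.~1.2 and~1.5]{BMS}}]\label{cor:whitney}
    Let $Z$ be a $d$-zonotope and let
    $S = \{s_1 < \dots < s_k\} \subseteq \{0,\dots,d-1\}$ be nonempty. Then
    $\aExt_S(Z)$ is the number of chains of flats
    $L_1 \subset \dots \subset L_k$ with $\dim L_i = s_i$. Summing over the
    same chains,
    \[
        \aInt_S(Z) \ = \ (-1)^{d - s_1}
        \sum \mu(L_1,L_2) \, \mu(L_2,L_3) \cdots \mu(L_k,\R^d) \, .
    \]
\end{cor}
\begin{proof}
    Group the chains of faces by the flats $L_i = \lin F_i$. Each $F_i$ is a
    translate of $Z_{L_i}$, so Lemma~\ref{lem:belt} evaluates the sum over
    $F_1$, then the sum over $F_2$, and so on.
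\end{proof}

\section{Flat zonotopes and flag-angle vectors}\label{sec:flag}

Let $\poset$ be a finite graded poset of rank $d$ with minimum $\Lbot$ and
maximum $\Ltop$. A chain $\Lbot = x_0 < x_1 < \dots < x_{k+1} = \Ltop$ has
\Def{type} $S \subseteq [d-1]$ if $S$ is the set of ranks of $x_1,\dots,x_k$.
Its \Def{weight} is $\mu(x_0,x_1) \cdots \mu(x_k,x_{k+1})$. Let $W_S(\poset)$
be the number of chains of type $S$, and $U_S(\poset)$ their total weight. By
Corollary~\ref{cor:whitney}, every $d$-zonotope satisfies
\begin{equation}\label{eqn:UW}
    \aInt_{S \cup \{0\}}(Z) \ = \ (-1)^d \, U_S(\Lflats(Z))
    \qquad \text{and} \qquad
    \aExt_{S \cup \{0\}}(Z) \ = \ W_S(\Lflats(Z)) \, .
\end{equation}

We use two standard facts~\cite[Props.~3.8.2 and~3.8.5]{EC1}. The M\"obius
function of a product of posets is the product of the M\"obius functions of
the factors. By Hall's theorem, $\mu(x,y)$ is the sum of $(-1)^r$ over all
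chains $x = y_0 < \dots < y_r = y$. Applying the latter to each factor of a
weight gives
\begin{equation}\label{eqn:hall}
    U_S \ = \ \sum_{S \subseteq T \subseteq [d-1]} (-1)^{|T|+1} \, W_T \, .
\end{equation}
This substitution is triangular and invertible over $\Z$.

The heart of Theorem~\ref{thm:flag} is the following statement, which for the
$W_S$ is~\cite[Thm.~6.1]{BMS}.

\begin{thm}\label{thm:span}
    As functions on the lattices of flats of $d$-zonotopes, the $U_S$ with
    $S \subseteq [d-1]$ are linearly independent over $R$, and so are the
    $W_S$.
\end{thm}

Like Billera, Ehrenborg, and Readdy~\cite{BER}, and like~\cite{BMS}, we build
zonotopes by taking prisms and adding generic segments. What shortens the
proof is that relations may also be tested on a \emph{flat} zonotope, that
is, one that lies in a hyperplane. Write $\Lflats^+$ for the poset $\Lflats$
with a new maximum adjoined.

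\begin{lem}\label{lem:flat}
    Let $d \ge 2$ and let $f$ be a linear combination of the $W_S$ with
    $S \subseteq [d-1]$. If $f(\Lflats(Z)) = 0$ for all $d$-zonotopes $Z$,
    then $f(\Lflats(Y)^+) = 0$ for all $(d-1)$-zonotopes $Y$.
\end{lem}
\begin{proof}
    Put $Z_0 = Y \subset \R^d$ and $Z_n = Z_{n-1} + [-u_n,u_n]$, where $u_n$
    lies in no flat of $Z_{n-1}$ of dimension less than $d$. Let
    $\poset_n = \Lflats(Z_n) \cup \{\R^d\}$. Then
    $\poset_0 = \Lflats(Y)^+$, whereas for $n \ge 1$ the zonotope $Z_n$ has
    dimension $d$ and $f(\poset_n) = 0$.

    The flats of $Z_n$ are the spaces $K + \spn\{u_j : j \in A\}$ with
    $K \in \Lflats(Y)$ and $A \subseteq [n]$. Adding the $u_j$ in increasing
    order shows that such a space has dimension $\min(d, \dim K + |A|)$. If
    this is less than $d$, then enlarging $K$ or $A$ enlarges the space.
    Hence
    \[
        \poset_n \setminus \{\R^d\} \ \cong \
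        \{ (K,A) \in \Lflats(Y) \times 2^{[n]} : \dim K + |A| < d \} \, ,
    \]
    ordered componentwise. Sort the chains of type $S$ by the set $A$ that
    occurs in their largest element below $\R^d$. The number of chains with a
    given $A$ depends only on $|A|$, and not on $n$. So there are
    $b_0,\dots,b_{d-1} \in R$ with
    \[
        f(\poset_n) \ = \ \sum_{j=0}^{d-1} b_j \binom{n}{j}
        \qquad \text{for all } n \ge 0 \, .
    \]
    The $d$-th difference of such a sequence is zero, so
    $\sum_{n=0}^d (-1)^n \binom{d}{n} f(\poset_n) = 0$. All terms with
    $n \ge 1$ vanish, and therefore $f(\poset_0) = 0$.
\end{proof}

Adjoining a maximum and taking products also underlie the recursion for the
order quasisymmetric functions of rooted forests~\cite{Zhao}. The argument
below is modeled on the leading term arguments used in that setting;
cf.~\cite{HT}.

\begin{proof}[Proof of Theorem~\ref{thm:span}]
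    By~\eqref{eqn:hall}, it suffices to treat the $U_S$. We use induction on
    $d$. For $d=1$ we have $U_\emptyset = -1$. Let $d \ge 2$, suppose that
    $f = \sum_S c_S U_S$ vanishes for all $d$-zonotopes, and let
    $\Lflats = \Lflats(Y)$ for an arbitrary $(d-1)$-zonotope $Y$.

    \emph{The flat zonotope.} In $\Lflats^+$, the M\"obius function from
    $x \in \Lflats$ to the new maximum is $-1$ if $x$ is the maximum of
    $\Lflats$, and $0$ otherwise. Hence, for $S \subseteq [d-2]$,
    \[
        U_S(\Lflats^+) \ = \ 0
        \qquad \text{and} \qquad
        U_{S \cup \{d-1\}}(\Lflats^+) \ = \ -U_S(\Lflats) \, .
    \]
    Lemma~\ref{lem:flat} applies to $f$ by~\eqref{eqn:hall} and gives
    $\sum_{S \subseteq [d-2]} c_{S \cup \{d-1\}} U_S(\Lflats) = 0$. By
    induction, $c_S = 0$ whenever $d-1 \in S$.

    \emph{The prism.} A prism over $Y$ is a $d$-zonotope with lattice of
    flats $\Lflats \times \{0 < 1\}$. A chain of type
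    $S = \{s_1 < \dots < s_k\} \subseteq [d-2]$ in this lattice has the form
    \[
        (x_0,0) < \dots < (x_j,0) < (x_{j+1},1) < \dots < (x_{k+1},1)
    \]
    for a unique $0 \le j \le k$. Forget the second coordinates, and drop the
    repetition if $x_j = x_{j+1}$. For fixed $j$, this is a bijection onto
    the chains in $\Lflats$ of type
    \[
        S_j \ \defeq \
        \{s_1,\dots,s_j,\ s_{j+1}-1,\dots,s_k-1\} \setminus \{0\} \, ,
    \]
    and by the product formula it multiplies weights by $-1$. Thus
    \[
        0 \ = \ -f(\Lflats \times \{0<1\}) \ = \
        \sum_{S \subseteq [d-2]} c_S
        \Bigl( U_S(\Lflats) + \sum_{0 \le j < |S|} U_{S_j}(\Lflats) \Bigr)
        \, .
    \]
    For $j < |S|$, the elements of $S_j$ have a smaller sum than those of
    $S$. If some $c_S$ is nonzero, choose such an $S$ with the largest sum.
    The total coefficient of $U_S(\Lflats)$ on the right is then $c_S$, which
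    contradicts the induction hypothesis.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:flag}]
    For $S = \emptyset$, the relations~\eqref{eqn:flag} are~\eqref{eqn:gram}.
    Otherwise, take a chain of faces $F_1 \subset \dots \subset F_k$ with set
    of dimensions $S$ and apply Proposition~\ref{prop:gram} to the
    $t$-polytope $F_1$. Multiplying on the right by the product of the angles
    along the chain and summing over all chains gives~\eqref{eqn:flag}.

    These relations express each flag-angle whose index set does not contain
    $0$ by flag-angles with a smaller value of $\min(S \cup \{d\})$. Hence,
    modulo~\eqref{eqn:flag}, any linear relation involves only the $2^{d-1}$
    index sets that contain $0$. Here a constant term counts as a multiple of
    $\aInt_\emptyset = \aExt_\emptyset = 1$. If the relation holds for all
    $d$-zonotopes, then the remaining coefficients vanish by~\eqref{eqn:UW}
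    and Theorem~\ref{thm:span}.

    Over a field, the flag-angle vectors of zonotopes, of either kind, thus
    linearly span the solution space of the corresponding
    relations~\eqref{eqn:flag}. This space has dimension $2^{d-1}$ and
    contains the vectors of all $d$-polytopes. All these vectors have entry
    $1$ at $\emptyset$. So the affine hull, for zonotopes as for polytopes,
    is the hyperplane in the solution space on which this entry is $1$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BMS}
{\sc S.~Backman, S.~Manecke, and R.~Sanyal}, {\em Generalized angle vectors,
  geometric lattices, and flag-angles}, Algebr. Comb., 9 (2026),
  pp.~441--464. Our references are to the version arXiv:1809.00956.

\bibitem{BER}
{\sc L.~J. Billera, R.~Ehrenborg, and M.~Readdy}, {\em The $cd$-index of
  zonotopes and arrangements}, in Mathematical essays in honor of Gian-Carlo
  Rota, vol.~161 of Progr. Math., Birkh\"auser, Boston, 1998, pp.~23--40.

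\bibitem{Camenga}
{\sc K.~A. Camenga}, {\em Vector spaces spanned by the angle sums of
  polytopes}, Beitr\"age Algebra Geom., 47 (2006), pp.~447--462.

\bibitem{GZ}
{\sc C.~Greene and T.~Zaslavsky}, {\em On the interpretation of Whitney
  numbers through arrangements of hyperplanes, zonotopes, non-Radon
  partitions, and orientations of graphs}, Trans. Amer. Math. Soc., 280
  (1983), pp.~97--126.

\bibitem{groemer}
{\sc H.~Groemer}, {\em On the extension of additive functionals on classes of
  convex sets}, Pacific J. Math., 75 (1978), pp.~397--410.

\bibitem{gruenbaum}
{\sc B.~Gr\"unbaum}, {\em Convex polytopes}, vol.~221 of Graduate Texts in
  Mathematics, Springer, New York, second~ed., 2003.

\bibitem{HT}
{\sc T.~Hasebe and S.~Tsujie}, {\em Order quasisymmetric functions
  distinguish rooted trees}, arXiv:1610.03908.

\bibitem{hohn}
{\sc W.~H\"ohn}, {\em Winkel und Winkelsumme im $n$-dimensionalen
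  euklidischen Simplex}, PhD thesis, ETH Z\"urich, 1953.

\bibitem{KlainRota}
{\sc D.~A. Klain and G.-C. Rota}, {\em Introduction to geometric
  probability}, Cambridge University Press, Cambridge, 1997.

\bibitem{KS}
{\sc C.~J. Klivans and E.~Swartz}, {\em Projection volumes of hyperplane
  arrangements}, Discrete Comput. Geom., 46 (2011), pp.~417--426.

\bibitem{McM}
{\sc P.~McMullen}, {\em The polytope algebra}, Adv. Math., 78 (1989),
  pp.~76--130.

\bibitem{NPS}
{\sc I.~Novik, A.~Postnikov, and B.~Sturmfels}, {\em Syzygies of oriented
  matroids}, Duke Math. J., 111 (2002), pp.~287--317.

\bibitem{PS67}
{\sc M.~A. Perles and G.~C. Shephard}, {\em Angle sums of convex polytopes},
  Math. Scand., 21 (1967), pp.~199--218.

\bibitem{EC1}
{\sc R.~P. Stanley}, {\em Enumerative combinatorics. Volume 1}, Cambridge
  University Press, Cambridge, second~ed., 2012.

\bibitem{Zhao}
{\sc W.~Zhao}, {\em A family of invariants of rooted forests},
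  arXiv:math/0211095.

\end{thebibliography}

\end{document}
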